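\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[The realization problem for Dijkgraaf-Witten invariants]{The realization problem for Dijkgraaf-Witten invariants of surfaces and twisted group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to Turaev's formula for the Dijkgraaf-Witten invariants of surfaces: up to multiplicity and matrix size, every semisimple complex algebra with a one-dimensional representation is a twisted group algebra of a solvable group. As applications, we find all bihomogeneous polynomial inequalities between the Dijkgraaf-Witten invariants of oriented surfaces, and likewise of non-orientable ones. We also show that the largest character degrees of a solvable group and their multiplicities are arbitrary up to common factors.

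{\bf AMS Classification} 57R56, 20C25, 20C15

{\bf Keywords:} surfaces, Dijkgraaf-Witten invariants, projective representations, Brauer's first problem
\end{abstract}

\maketitle

\section{Introduction}\label{se1}

A finite group $G$ and a class $\alpha\in H^2(G;\CC^*)$ determine a numerical invariant of closed connected oriented surfaces, the {\it Dijkgraaf-Witten invariant} \cite{dw}. Its value on a surface $M$ is
$$Z_\alpha(M)=(\#G)^{-1}\sum_{\gamma\in\Hom(\pi_1(M),G)}\langle f_\gamma^*(\alpha),[M]\rangle\,,$$
where $f_\gamma:M\to K(G,1)$ is a map inducing $\gamma$. Semisimple algebras provide a second source of invariants. All algebras in this paper are finite-dimensional and, unless stated otherwise, complex. The state sum invariant \cite{fhk} of the algebra $A=\bigoplus_i\Mat_{d_i}(\CC)^{m_i}$ is
$$I_A(M)=\sum_i m_i\,d_i^{\chi(M)}\,,$$
where $\chi$ is the Euler characteristic. We call the distinct integers $d_i$ the {\it degrees} of $A$, and the $m_i$ their {\it multiplicities}. Turaev \cite{tu} proved that for any 2-cocycle $c:G\times G\to\CC^*$,
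\begin{equation}\label{tur}
Z_{[c]}(M)=(\#G)^{-\chi(M)}\,I_{\CC^c[G]}(M)\,,
\end{equation}
where $\CC^c[G]$ is the twisted group algebra. The degrees of $\CC^c[G]$ are the dimensions of the irreducible projective representations of $G$ with cocycle $c$, and they divide $\#G$.

We study the inverse problem: which of the invariants $I_A$ come from finite groups? Two changes of normalization are always available. Multiplying $G$ by a cyclic group of order $K$ multiplies all multiplicities by $K$. Multiplying $G$ by $(\ZZ/N\ZZ)^2$ with a non-degenerate cocycle multiplies all degrees by $N$. It is therefore natural to pose the problem up to these two factors.

\begin{theor}\label{th1}
Let $A$ be a semisimple algebra having a one-dimensional representation. There are a finite solvable group $G$, a class $\alpha\in H^2(G;\CC^*)$, and positive integers $K,L$ such that
$$Z_\alpha(M)=K\,L^{-\chi(M)}\,I_A(M)$$
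for all closed connected oriented surfaces $M$.
\end{theor}

By \eqref{tur}, this follows, with $L=\#G/N$, from our main algebraic result.

\begin{theor}\label{th2}
Let $A$ be a semisimple algebra having a one-dimensional representation. There are a finite group $G$, a 2-cocycle $c:G\times G\to\CC^*$, and positive integers $K,N$ such that
$$\CC^c[G]\cong\Mat_N(A)^K\,.$$
One can choose $G$ so that its commutator subgroup is nilpotent of class at most $2$.
\end{theor}

In other words, for arbitrary integers $1=d_0<d_1<\dots<d_r$ and arbitrary positive integers $m_0,\dots,m_r$, some twisted group algebra of a solvable group has precisely the degrees $Nd_i$, with multiplicities $Km_i$. The theorem applies, for instance, to the group algebra of any finite simple group.

Neither factor can be omitted. If $N=1$, then $[c]=0$. This is impossible for $A=\CC^2\oplus\Mat_3(\CC)$, because the number of linear characters of $G$ divides $\#G$. The value $K=1$ is impossible for $A=\CC\oplus\Mat_2(\CC)$, because a twisted group algebra with exactly two simple summands has only one degree, see \cite{hi}.

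For $c=1$, the question of which semisimple algebras occur is the first problem in Brauer's list \cite{br}. Ordinary character degrees obey strong restrictions. For example, the largest multiplicity bounds the order of the group \cite{mo}, \cite{cr}. Also, among any three primes dividing degrees of a solvable group, two divide the same degree \cite{pa}. On the constructive side, Isaacs \cite{is} realized every finite set of powers of one prime containing $1$ as a set of character degrees. Theorem \ref{th2} deals with the projective form of Brauer's problem. It allows any number of primes and prescribes the exact ratios of the multiplicities. Our methods also apply to ordinary characters, and here no assumption on $A$ is needed.

\begin{theor}\label{th3}
Let $A\neq0$ be a semisimple algebra and $\varepsilon>0$. There are a finite solvable group $G$, positive integers $K,N$, and an algebra $B$ such that
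$$\CC[G]\cong\Mat_N(A)^K\oplus B\,,$$
where one may require either one of the following conditions:

{\rm(a)} all degrees of $B$ are smaller than all degrees of $\Mat_N(A)$;

{\rm(b)} $\dim B<\varepsilon\,\#G$.
\end{theor}

We return to surfaces. Let $M_g$ be the closed connected oriented surface of genus $g$. The size of the numbers $Z_0(M_g)$ is related to the structure of $G$ in \cite{st}. We determine the inequalities between the $Z_\alpha(M_g)$ that hold for all groups and do not depend on the normalization. Call a real polynomial in variables $x_0,x_1,\dots$ {\it bihomogeneous} if it is homogeneous for both gradings $\deg x_g=1$ and $\deg x_g=g$.

\begin{corol}\label{cor1}
A bihomogeneous polynomial $f$ satisfies
$$f\bigl(Z_\alpha(M_0),\dots,Z_\alpha(M_n)\bigr)\geq0$$
for all finite groups $G$ and all $\alpha\in H^2(G;\CC^*)$ if and only if $f\geq0$ on all vectors of the form $x_g=\sum_i a_i\lambda_i^g$, where the sum is finite and $a_i,\lambda_i$ are positive real numbers.
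\end{corol}

Thus the only such inequalities are those of the Stieltjes moment problem. They hold in every unitary 2-dimensional topological quantum field theory, cf.\ \cite{dj}.

For solvable groups, the assumption on $A$ in Theorem \ref{th2} cannot be dropped. The sets of two degrees can be described completely.

\begin{theor}\label{th4}
Let $a,b$ be distinct coprime positive integers. A twisted group algebra of a finite solvable group with set of degrees $\{Na,Nb\}$ exists for some $N$ if and only if $a$ or $b$ is a prime power (possibly equal to $1$).
\end{theor}

For example, $\Mat_6(\CC)\oplus\Mat_{35}(\CC)$ is not realized by a solvable group. We do not decide whether non-solvable groups remove this obstruction altogether, see Remark \ref{rem1}. Nor do we solve Brauer's problem in its original form, where neither the factors $K,N$ nor the summand $B$ are allowed.

The proof of Theorem \ref{th2} treats the degree as a random variable with respect to the Plancherel measure and builds a group for which this variable has the required law. We use three known tools. The first is the Clifford-Mackey theory of affine actions, see \cite{ka}; simply transitive affine actions were used to produce non-degenerate cocycles in \cite{eg}. The second is the expression of character degrees of nilpotent groups through ranks of matrices of linear forms, as in \cite{bi}, \cite{ov}. The third is Valiant's representation of polynomials by determinants \cite{va}. With these tools and one auxiliary prime we approximate any law. An exact realization needs arbitrary primes in the denominators of the probabilities, including primes that divide the degrees, and these primes must be brought in without creating new degrees. This is done in Lemma \ref{gate} and Proposition \ref{main}.

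The general construction is described in Section \ref{se2}. Theorems \ref{th2}, \ref{th3} and Corollary \ref{cor1} are proved in Section \ref{se3}, and Theorem \ref{th4} in Section \ref{se4}. Non-orientable surfaces are treated in Section \ref{se5}.

\section{Twisted group algebras derived from affine actions}\label{se2}

From now on all groups and modules are finite, and all 2-cocycles are normalized. In this section $F=\CC$. For use in Section \ref{se5}, we note that Lemma \ref{aff} and Theorem \ref{fam} also hold, with the same proofs, for $F=\RR$, provided the 2-cocycles take the values $\pm1$ and the modules are vector spaces over $\FF_2$.

The algebra $F^c[H]$ has a basis $\{u_h\}_{h\in H}$ with $u_hu_{h'}=c(h,h')\,u_{hh'}$. Restrictions and inflations of $c$ are again denoted by $c$. For an abelian group $X$, set $\widehat X=\Hom(X,F^*)$. An {\it affine action} of $H$ on an $H$-module $X$ is an action of the form $h\cdot x=hx+\tau(h)$, where $\tau:H\to X$ is a 1-cocycle. We write $H_x$ for the stabilizer of $x$.

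\begin{lemma}\label{aff}
Let $H$ act affinely on $X$, and let $c$ be a 2-cocycle on $H$. There is a 2-cocycle $\tilde c$ on $G=\widehat X\rtimes H$ such that
$$F^{\tilde c}[G]\cong\bigoplus_x\Mat_{|H:H_x|}\bigl(F^c[H_x]\bigr)\,,$$
where $x$ runs over representatives of the orbits. Each value of $\tilde c$ is the product of a value of $c$ and a value of a character of $X$. If $\tau=0$, then $\tilde c$ is the inflation of $c$.
\end{lemma}

\begin{proof}
Consider the crossed product $B$ spanned by the elements $\varphi\,u_h$, where $\varphi$ is a function $X\to F$ and $u_h\varphi\,u_h^{-1}$ is the function $x\mapsto\varphi(h^{-1}\cdot x)$. For $\xi\in\widehat X$ we have
$$\xi(h^{-1}\cdot x)=\xi(\tau(h^{-1}))\,\xi(h^{-1}x)\,.$$
Hence the basis vectors $\xi u_h$ multiply, up to scalars, as the elements of $G$. This gives $B=F^{\tilde c}[G]$ with $\tilde c$ as described.

On the other hand, the characteristic functions $1_x$ of the points of $X$ are orthogonal idempotents with sum $1$. Those belonging to one orbit are conjugate in $B$, and their sum is central. Since $1_xB1_x\cong F^c[H_x]$, the decomposition follows.
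\end{proof}

Let $\Gamma$ be a group. A {\it family over $\Gamma$} consists of $\Gamma$-modules $T,U,V$, a 1-cocycle $\tau:\Gamma\to V$, and homomorphisms $a(t):U\to V$ for $t\in T$, such that

(i) the map $t\mapsto a(t)-a(0)$ is additive;

(ii) $a(gt)(gu)=g\,a(t)(u)$ for all $g\in\Gamma$, $t\in T$, $u\in U$;

(iii) for every $t$, the group $\Ker a(t)$ has a $\Gamma_t$-invariant complement in $U$.

\noindent We call $T$ the {\it base} of the family. For $t\in T$, set
$$\Omega_t=\Coker a(t)\times\widehat{\Ker a(t)}\,.$$
A {\it state} is a pair $(t,\omega)$ with $t\in T$ and $\omega\in\Omega_t$. Its {\it weight} is the order of the image of $a(t)$. The group $\Gamma$ acts on the set of states. The action on the cokernels is induced by the affine action $v\mapsto gv+\tau(g)$, and the action on the dual kernels is induced by the linear action on $U$.

\begin{theor}\label{fam}
For any family over $\Gamma$ and any 2-cocycle $c$ on $\Gamma$, there are a group $G$ and a 2-cocycle $\tilde c$ on $G$ such that
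\begin{equation}\label{dec}
F^{\tilde c}[G]\cong\bigoplus_s\Mat_{w(s)\,|\Gamma:\Gamma_s|}\bigl(F^c[\Gamma_s]\bigr)\,,
\end{equation}
where $s$ runs over representatives of the orbits of states and $w(s)$ is the weight of $s$. The group $G$ has a normal subgroup of nilpotency class at most $2$ with quotient $\Gamma$. Each value of $\tilde c$ is the product of a value of $c$ and a value of a character of $T\times V$.
\end{theor}

\begin{proof}
Let $u\in U$ and $g\in\Gamma$ act on $X=T\times V$ by
$$u\cdot(t,v)=(t,\,v+a(t)u)\,,\qquad g\cdot(t,v)=(gt,\,gv+\tau(g))\,.$$
By (i) and (ii), this is an affine action of $H=U\rtimes\Gamma$. Inflate $c$ to $H$, and let $G=\widehat X\rtimes H$ and $\tilde c$ be given by Lemma \ref{aff}. The linear part of the action of $U$ is trivial on $V$ and on $X/V$. Therefore the normal subgroup $\widehat X\rtimes U$ has class at most $2$.

The $H$-orbits in $X$ correspond to the $\Gamma$-orbits of pairs $(t,\bar v)$ with $\bar v\in\Coker a(t)$. Pick $x=(t,v)\in X$, and let $S\subset\Gamma$ be the stabilizer of $(t,\bar v)$. Then
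$$H_x=\{ug \mid g\in S,\ a(t)u=v-gv-\tau(g)\}\,.$$
The index of this group in $H$ is $w\,|\Gamma:S|$, where $w$ is the order of the image of $a(t)$. Let $U'$ be a complement as in (iii). For each $g\in S$ there is a unique $u\in U'$ with $ug\in H_x$. So the subgroup $H_x\cap(U'\rtimes S)$ projects isomorphically onto $S$, and $H_x\cong\Ker a(t)\rtimes S$ with the natural action of $S$. The cocycle on $H_x$ is inflated from $S$. Applying Lemma \ref{aff} to the linear action of $S$ on $\widehat{\Ker a(t)}$, we decompose $F^c[H_x]$ and obtain \eqref{dec}.
\end{proof}

We now restate \eqref{dec} in probabilistic terms. Introduce symbols $[d]$ for positive integers $d$, with $[d][d']=[dd']$ and $[1]=1$. The {\it Plancherel law} of $A=\bigoplus_i\Mat_{d_i}(\CC)^{m_i}$ is the formal sum
$$P(A)=\sum_i\frac{m_id_i^2}{\dim A}\,[d_i]\,.$$
It is multiplicative under tensor products. It determines the degrees of $A$, and it determines the multiplicities up to a common rational factor.

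A {\it random state} of a family is obtained by choosing $t\in T$ uniformly and then $\omega\in\Omega_t$ uniformly. A state $s$ is chosen with probability $w(s)^2/(\#T\,\#U\,\#V)$. The corresponding summand of \eqref{dec} has dimension $w(s)^2\,|\Gamma:\Gamma_s|\,\#\Gamma$, which is $\#G$ times the probability of the orbit of $s$. Therefore
\begin{equation}\label{law}
P\bigl(\CC^{\tilde c}[G]\bigr)=\mathbb E\,\Bigl(\bigl[\,w\,|\Gamma:S|\,\bigr]\,P\bigl(\CC^c[S]\bigr)\Bigr)\,,
\end{equation}
where $w$ and $S$ are the weight and the stabilizer of a random state, and $\mathbb E$ denotes the expectation.

We shall combine families in two ways. The {\it sum} of families with the same base $T$ is given by the maps $\bigoplus_ja_j(t)$. The {\it product} of families with bases $T_j$ has base $\prod_jT_j$ and is given by the maps $\bigoplus_ja_j(t_j)$. In both cases we take the direct sum of the 1-cocycles. The sets $\Omega$ are then multiplied, the weights are multiplied, and the stabilizers are intersected. A random state of a product consists of independent random states of the factors. A family over a quotient of $\Gamma$ is also regarded as a family over $\Gamma$.

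\section{Prescribing the degrees}\label{se3}

We begin with families in which a given module is present for some values of the parameter and absent for the others.

\begin{lemma}\label{sw}
Let $\ell$ be a prime, and let $\Gamma$ act affinely on an $\FF_\ell$-vector space $Y$. Let $\Sigma\subset T$ be one of the following pairs:

{\rm(1)} $T=\FF_\ell^k$ with trivial action of $\Gamma$, and $\Sigma$ is any subset;

{\rm(2)} $T$ is a finite field of characteristic $\ell$, the group $\Gamma$ acts on $T$ through a homomorphism $\eta:\Gamma\to T^*$, and $\Sigma$ is $\{0\}$ or $T^*$.

\noindent Then there are a family of $\FF_\ell$-vector spaces with base $T$ and an integer $w$ with the following properties. For $t\notin\Sigma$, the weight is $w$ and $\Omega_t$ is a point. For $t\in\Sigma$, the weight is $w/\#Y$ and $\Omega_t\cong Y\times\widehat Y$, where $\Gamma_t$ acts on $Y$ by the given affine action and on $\widehat Y$ linearly.
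\end{lemma}

\begin{proof}
We first define maps $b(t):U_0\to V_0$ between $\FF_\ell[\Gamma]$-modules of equal dimension.

In case (1), choose a polynomial $f$ over $\FF_\ell$ whose zero set in $T$ is $\Sigma$. List all monomials of degree at most $\deg f$ as $y_0=1,y_1,\dots,y_n$, in order of non-decreasing degree. Write $f=\sum_if_iy_i$, and for $i\geq1$ write $y_i=t_{r(i)}\,y_{j(i)}$ with $j(i)<i$. Let $U_0=V_0=\FF_\ell^{n+1}$ with trivial action, and set
$$b(t)(x_0,\dots,x_n)=\Bigl(x_1-t_{r(1)}x_{j(1)},\ \dots,\ x_n-t_{r(n)}x_{j(n)},\ \sum_if_ix_i\Bigr).$$
The kernel is given by the equations $x_i=y_i(t)\,x_0$ and $f(t)\,x_0=0$.

In case (2), let $n=\#T-1$, $U_0=\FF_\ell\oplus T^n$, and $V_0=T^n\oplus\FF_\ell$. The group $\Gamma$ acts trivially on $\FF_\ell$ and through $\eta^i$ on the $i$-th copy of $T$. Choose an $\FF_\ell$-linear map $\varphi:T\to\FF_\ell$ with $\varphi(1)=1$, and set
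$$b(t)(x_0,\dots,x_n)=\bigl(x_1-tx_0,\ \dots,\ x_n-tx_{n-1},\ \varphi(x_n)-\delta x_0\bigr),$$
where $\delta=0$ if $\Sigma=\{0\}$ and $\delta=1$ if $\Sigma=T^*$. These maps satisfy (ii) because $\eta^n=1$. The kernel is given by $x_i=t^ix_0$ and $(\varphi(t^n)-\delta)\,x_0=0$. Here $t^n=1$ for $t\neq0$.

In both cases $b(t)$ is bijective for $t\notin\Sigma$. For $t\in\Sigma$, the $\Gamma$-invariant coordinate $x_0$ identifies $\Ker b(t)$ with $\FF_\ell$. The first $n$ components of $b(t)$ are jointly surjective, so the one-dimensional cokernel is spanned by the $\Gamma$-invariant vector $v_0=(0,\dots,0,1)$. It remains to take
$$a(t)=b(t)\otimes\id_Y:U_0\otimes Y\to V_0\otimes Y\,,\qquad\tau(g)=v_0\otimes\tau_Y(g)\,,$$
where $\tau_Y$ is the 1-cocycle of the affine action and the tensor products are over $\FF_\ell$. For $t\in\Sigma$, the complement required in (iii) is $\{x_0=0\}\otimes Y$.
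\end{proof}

\begin{lemma}\label{sel}
Let $q$ be a power of a prime $p$. Let $\psi_j:\Gamma\to\FF_q^*$ be finitely many homomorphisms, and let $\nu_j\in\ZZ[1/p]$ be positive numbers with sum $1$. There is a family of $\FF_p$-vector spaces over $\Gamma$ whose weight is constant and whose random stabilizer is obtained as follows. Choose an index $j$ with probability $\nu_j$. Then take $\Ker\psi_j$ with probability $1-q^{-2}$, and take $\Gamma$ otherwise.
\end{lemma}

\begin{proof}
For large $k$, partition $T=\FF_p^k$ into sets $\Sigma_j$ of cardinalities $\nu_jp^k$. Apply Lemma \ref{sw} to $\Sigma_j$ and to $Y=\FF_q$ with the linear action of $\Gamma$ through $\psi_j$. Take the sum of these families. Every $t$ lies in exactly one $\Sigma_j$, so the weight is constant. For $t\in\Sigma_j$, the set $\Omega_t=\FF_q\times\widehat{\FF_q}$ consists of one fixed point and $q^2-1$ points with stabilizer $\Ker\psi_j$.
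\end{proof}

All probabilities in Lemma \ref{sel} lie in $\ZZ[1/p]$. The next lemma supplies other denominators.

\begin{lemma}\label{gate}
Let $Q>1$ be a power of a prime $\ell$. Let $C$ be a cyclic $\ell$-group, possibly trivial, and let $E$ be a subgroup of $\FF_Q^*$. There are a family over $C\times E$ and an integer $w$ such that a random state has

weight $w$ and stabilizer $E$, with probability $Q^{-1}$;

weight $w\,\#C$ and stabilizer $C$, with probability $1-Q^{-1}$.
\end{lemma}

\begin{proof}
Let $I\subset\FF_\ell[C]$ be the augmentation ideal. Let $E$ act on $I$ trivially, and let $g\in C$ act by $y\mapsto gy+g-1$. This is the action of $C$ by multiplication on $1+I$. It is free, since an element of $\FF_\ell[C]$ fixed by a non-trivial subgroup has augmentation zero. As $\#I=\ell^{\#C-1}$ is divisible by $\#C$, there is an $\FF_\ell$-vector space $J$ of order $\#I/\#C$. Give it the trivial action of $C\times E$.

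Let $C\times E$ act on $T=\FF_Q$ through $E$. Apply Lemma \ref{sw} to $(\Sigma,Y)=(\{0\},I)$ and to $(\Sigma,Y)=(T^*,J)$, and take the sum of the two families. For a certain integer $w'$, the weight is $w'/\#I$ at $t=0$ and $w'/\#J$ at all $t\neq0$. On $\Omega_0=I\times\widehat I$ the group $E$ acts trivially and $C$ acts freely. For $t\neq0$ the stabilizer of $t$ is $C$, which acts trivially on $\Omega_t=J\times\widehat J$.
\end{proof}

For a positive integer $e$, we say that a power $Q>1$ of a prime $\ell$ is {\it $e$-admissible} if $Q-1$ is divisible by the largest divisor of $e$ prime to $\ell$. Every prime, whether or not it divides $e$, has arbitrarily large $e$-admissible powers.

\begin{propo}\label{main}
Let $q$ be a power of a prime $p$. For $j$ in a finite set, let $e_j$ be a positive divisor of $q-1$, let $Q_j$ be an $e_j$-admissible prime power, and let $\nu_j\in\ZZ[1/p]$ be positive, with $\sum_j\nu_j=1$. Set $\beta_j=(1-q^{-2})(1-Q_j^{-1})$. Then there are a group $G$, a 2-cocycle $\tilde c$ on $G$, and a positive integer $N$ such that
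\begin{equation}\label{mix}
P\bigl(\CC^{\tilde c}[G]\bigr)=[N]\,\sum_j\nu_j\bigl(1-\beta_j+\beta_j\,[e_j]\bigr)\,.
\end{equation}
The commutator subgroup of $G$ has class at most $2$, and the values of $\tilde c$ are roots of unity.
\end{propo}

\begin{proof}
Let $\ell_j$ be the prime dividing $Q_j$. By admissibility, there are a cyclic $\ell_j$-group $C_j$ and a subgroup $E_j\subset\FF_{Q_j}^*$ with $e_j=\#C_j\,\#E_j$. Set
$$D_j=\widehat{E_j}\,,\qquad\Gamma_j=C_j\times D_j\times E_j\,,\qquad\Gamma=\prod_j\Gamma_j\,.$$
Define a 2-cocycle $c_j$ on $\Gamma_j$ by $c_j((g,\xi,y),(g',\xi',y'))=\xi(y')$, and let $c$ be the product of these cocycles. The cocycle $c_j$ is trivial on $C_j\times D_j$ and on $E_j$, while
$$\CC^{c_j}[D_j\times E_j]\cong\Mat_{\#E_j}(\CC)\,.$$
The group $C_j\times D_j$ is cyclic of order $e_j$. Let $\psi_j$ be the projection $\Gamma\to C_j\times D_j$ followed by an embedding into $\FF_q^*$.

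Consider the product of the family of Lemma \ref{sel} with the families of Lemma \ref{gate} over all the quotients $C_j\times E_j$. For a random state of this product, call an index $j$ {\it marked} if the procedure of Lemma \ref{sel} chooses $j$ and then takes $\Ker\psi_j$. Call $j$ {\it generic} if the second alternative of Lemma \ref{gate} occurs in the $j$-th factor. At most one index is marked, and $j$ is both marked and generic with probability $\nu_j\beta_j$.

The stabilizer of the state is $\prod_jS_j$ for certain subgroups $S_j\subset\Gamma_j$. Its weight is a fixed integer multiplied by $\prod_jw_j$, where $w_j=\#C_j$ for generic $j$ and $w_j=1$ otherwise. Each algebra $\CC^{c_j}[S_j]$ has only one degree $n_j$. The four possibilities are as follows; we omit the subscript $j$.
$$
\begin{array}{cc|cccc|c}
\text{marked}&\text{generic}&S_j&w_j&|\Gamma_j:S_j|&n_j&w_j\,|\Gamma_j:S_j|\,n_j\\ \hline
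\text{no}&\text{no}&D\times E&1&\#C&\#E&e\\
\text{no}&\text{yes}&C\times D&\#C&\#E&1&e\\
\text{yes}&\text{no}&E&1&\#C\,\#E&1&e\\
\text{yes}&\text{yes}&\{1\}&\#C&\#C\,(\#E)^2&1&e^2
\end{array}
$$
Hence, for a constant $N$, the expression under the expectation sign in \eqref{law} equals $[Ne_j]$ if $j$ is both marked and generic, and equals $[N]$ if there is no such index. This proves \eqref{mix}. The last assertion follows from Theorem \ref{fam}, since $\Gamma$ is abelian.
\end{proof}

\begin{lemma}\label{ar}
Let $p$ be a prime, $e$ a positive integer, and $\varepsilon>0$. Every positive rational number $x$ is a finite sum $\sum_j\nu_j(1-Q_j^{-1})$, where the $\nu_j\in\ZZ[1/p]$ are positive and the $Q_j>1/\varepsilon$ are $e$-admissible prime powers.
\end{lemma}

\begin{proof}
Let $R\subset\QQ$ be the additive group generated by the numbers $1-Q^{-1}$ with $Q$ as above. For every prime $\ell$, it contains numbers of arbitrarily negative $\ell$-adic valuation. So the localization of $\QQ/R$ at every prime vanishes, and $R=\QQ$. Write $x=\sum_{j=1}^kn_jr_j$, where $n_j\in\ZZ$ and $r_j=1-Q_j^{-1}$. Let $b$ be a common denominator of the $r_j$. For any $s_2,\dots,s_k\in\ZZ[1/p]$, the numbers
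$$\nu_1=n_1-\sum_{j\geq2}s_j\,b\,r_j\,,\qquad\nu_j=n_j+s_j\,b\,r_1\quad(j\geq2)$$
lie in $\ZZ[1/p]$ and satisfy $\sum_j\nu_jr_j=x$. Since $\ZZ[1/p]$ is dense in $\RR$, we can make $\nu_2,\dots,\nu_k$ positive and arbitrarily small. Then $\nu_1$ is positive as well.
\end{proof}

{\bf Proof of Theorem \ref{th2}.} Write $P(A)=\mu_0+\sum_{i=1}^r\mu_i[d_i]$, where all $d_i>1$ and all $\mu_i$ are positive rational numbers. The assumption on $A$ means that $\mu_0>0$. Pick a prime $p$ dividing none of the $d_i$. Choose a power $q$ of $p$ congruent to $1$ modulo all the $d_i$, and a number $\varepsilon>0$, so that
$$(1-q^{-2})(1-\varepsilon)>1-\mu_0\,.$$
For each $i\geq1$, Lemma \ref{ar} gives an expansion
$$\frac{\mu_i}{1-q^{-2}}=\sum_{j\in J_i}\nu_j\,(1-Q_j^{-1})$$
with $d_i$-admissible $Q_j>1/\varepsilon$. We take the index sets $J_i$ to be disjoint and not to contain $0$, and we set $e_j=d_i$ for $j\in J_i$. The sum of all these $\nu_j$ is at most
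$$\frac{1-\mu_0}{(1-q^{-2})(1-\varepsilon)}<1\,.$$
Add an index $0$ with $e_0=1$ and $Q_0=2$, and choose $\nu_0$ so that the total sum is $1$.

Now apply Proposition \ref{main}. For $i\geq1$, the coefficient of $[Nd_i]$ in \eqref{mix} is $\mu_i$. The only other symbol occurring there is $[N]$, so its coefficient is $\mu_0$. Thus
$$P\bigl(\CC^{\tilde c}[G]\bigr)=[N]\,P(A)=P\bigl(\Mat_N(A)\bigr)\,.$$
The algebras $\CC^{\tilde c}[G]$ and $\Mat_N(A)$ therefore have the same degrees, and their multiplicities differ by a common rational factor. Multiplying $G$ by a suitable cyclic group makes this factor an integer. \qed

\medskip

{\bf Proof of Theorem \ref{th3}.} Suppose that a 2-cocycle $c$ on a group $H$ satisfies $c^n=1$. It defines a central extension $\widetilde H$ of $H$ by the group of $n$-th roots of unity, and
\begin{equation}\label{cen}
\CC[\widetilde H]\cong\bigoplus_{j\in\ZZ/n\ZZ}\CC^{c^j}[H]\,.
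\end{equation}
For $j$ prime to $n$, the cocycle $c^j$ is Galois conjugate to $c$, so $\CC^{c^j}[H]\cong\CC^c[H]$.

(a) Let $A'=A$ if $A$ has a one-dimensional representation, and let $A'=A\oplus\CC$ otherwise. The proof of Theorem \ref{th2} gives a solvable group $H_0$ and a cocycle $c_0$ with $\CC^{c_0}[H_0]\cong\Mat_{N_0}(A')^{K_0}$ and $c_0^n=1$ for some $n\geq2$. Choose $k$ with $2^k>\#H_0$, and let $H=H_0\times(\ZZ/n\ZZ)^{2k}$. Let $c$ be the product of $c_0$ and $k$ copies of the cocycle
$$((x,y),(x',y'))\mapsto\exp(2\pi\sqrt{-1}\,xy'/n)$$
on $(\ZZ/n\ZZ)^2$. The degrees of $\CC^{c^j}[H]$ are those of $\CC^{c_0^j}[H_0]$ multiplied by $(n/\gcd(j,n))^k$. For $j$ prime to $n$, the $j$-th summand of \eqref{cen} is thus $\Mat_N(A')^{K_0}$ with $N=n^kN_0$. The degrees of all other summands are at most $(n/2)^k\,\#H_0<N$. So $G=\widetilde H$ is as required; if $A'\neq A$, the summands $\Mat_N(\CC)$ are included in $B$.

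(b) Write $P(A)=\sum_i\mu_i[d_i]$. Pick a prime $p$ dividing none of the $d_i$, and a power $q$ of $p$ congruent to $1$ modulo all the $d_i$. Apply Lemma \ref{sel} to $\Gamma=\prod_i\ZZ/d_i\ZZ$, where $\psi_i$ is the $i$-th projection followed by an embedding into $\FF_q^*$. Theorem \ref{fam}, with the trivial cocycle on $\Gamma$, gives a solvable group $H$ and a cocycle $c$ such that $c^p=1$ and
$$P(\CC^c[H])=[N]\sum_i\nu_i\bigl(q^{-2}+(1-q^{-2})[d_i]\bigr)\,.$$
By \eqref{cen}, the coefficient of $[Nd_i]$ in $P(\CC[\widetilde H])$ is at least $(1-p^{-1})(1-q^{-2})\,\nu_i$. Fix a positive rational number $\theta$ with $1-\varepsilon<\theta<1$. If $p$ is large and the $\nu_i$ are close to the $\mu_i$, this coefficient exceeds $\theta\mu_i$ for every $i$. Let $G$ be the product of $\widetilde H$ with a cyclic group, chosen so that $K=\theta\,\#G/(N^2\dim A)$ is an integer. Then $\CC[G]$ has a direct summand $\Mat_N(A)^K$ of dimension $\theta\,\#G$. \qed

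\medskip

{\bf Proof of Corollary \ref{cor1}.} By \eqref{tur}, the vector $x_g=Z_\alpha(M_g)$ has the stated form. This proves the sufficiency.

Conversely, suppose that the inequality holds for all $G$ and $\alpha$, and let $x_g=\sum_ia_i\lambda_i^g$. Since $f$ is continuous and bihomogeneous, we may assume that $\lambda_i=d_i^{-2}$ and $a_i=m_id_i^2$ for positive integers $d_i,m_i$. Then $x_g=I_A(M_g)$ for $A=\bigoplus_i\Mat_{d_i}(\CC)^{m_i}$. Theorem \ref{th1}, applied to $\CC\oplus A^k$, shows that $f\geq0$ on the vector $(x_g+k^{-1})_g$. It remains to let $k\to\infty$. \qed

\section{The case of two degrees}\label{se4}

For a set of primes $\pi$, the {\it $\pi$-part} of a positive integer is its largest divisor whose prime factors all lie in $\pi$.

\begin{lemma}\label{two}
Let $G$ be solvable. Suppose that the $\pi$-parts of the degrees of $\CC^c[G]$ take exactly two values $Na$ and $Nb$, where $a$ and $b$ are coprime. Then $a$ or $b$ is a prime power, possibly equal to $1$.
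\end{lemma}

\begin{proof}
We use induction on $\#G$. By a $c$-representation we mean a module over the twisted group algebra. Let $V$ be a minimal normal subgroup of $G$. It is an elementary abelian $\ell$-group for some prime $\ell$. The group $G$ acts on the set $\Theta$ of classes of irreducible $c$-representations of $V$. By Clifford theory \cite{ka}, the dimensions of the irreducible $c$-representations of $G$ lying over $\theta\in\Theta$ are the degrees of a twisted group algebra of $G_\theta/V$, multiplied by $|G:G_\theta|\dim\theta$. If both $\pi$-parts occur over the same $\theta$, we are done by induction. Assume therefore that only one $\pi$-part occurs over each $\theta$.

The group $\widehat V$ acts transitively on $\Theta$ by tensor product, compatibly with the action of $G$. Thus $G$ acts affinely on the affine space $\Theta$ over $\FF_\ell$. Since $G$ is solvable, it has a Hall subgroup $H$ whose order is prime to $\ell$ and whose index is a power of $\ell$. The barycenter of an $H$-orbit is a point $\theta\in\Theta$ fixed by $H$. Exchanging $a$ and $b$ if necessary, we may assume that the $\pi$-part occurring over $\theta$ is $Na$.

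Let $r\in\pi$ be a prime distinct from $\ell$, and let $R\subset H$ be a Sylow $r$-subgroup of $G$. Let $d$ be the smallest degree of $\CC^c[R]$. All degrees of this algebra are powers of $r$, so $d$ divides the dimension of every $c$-representation of $R$, and hence of $G$. It follows that $d$ divides $\gcd(Na,Nb)=N$.

Since $R$ fixes $\theta$, the representation $\theta$ extends to a $c\gamma^{-1}$-representation $\tilde\theta$ of $VR$, where $\gamma$ is a cocycle inflated from $VR/V\cong R$. The dimension of $\tilde\theta$ is a power of $\ell$. It annihilates the class of $c\gamma^{-1}$, as one sees by taking determinants. So this class is trivial on $R$. Hence $VR/V$ has a $\gamma$-representation $\sigma$ of dimension $d$. Induce the $c$-representation $\tilde\theta\otimes\sigma$ from $VR$ to $G$. The $r$-part of the dimension of the result is $d$. All its irreducible constituents lie over $\theta$, so this dimension is divisible by $Na$. Thus the $r$-part of $Na$ divides $N$, and $r$ does not divide $a$. We conclude that $a$ is a power of $\ell$.
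\end{proof}

{\bf Proof of Theorem \ref{th4}.} The necessity is Lemma \ref{two} for the set of all primes. Conversely, let $a$ be a power of a prime $\ell$ not dividing $b$. Choose a finite field $T$ of characteristic $\ell$ such that $T^*$ has a subgroup $\Gamma$ of order $b$. Apply Lemma \ref{sw} to $\Sigma=T^*$ and to a space $Y$ of order $a$ with trivial action. The state with $t=0$ has weight $w$ and stabilizer $\Gamma$. All other states have weight $w/a$ and trivial stabilizer. Theorem \ref{fam}, with $c=1$, gives the set of degrees $\{w,\,wb/a\}$. \qed

\begin{remar}\label{rem1}
Lemma \ref{two} fails for non-solvable groups. The group $SL_2(\FF_{64})$ acts affinely on the set of quadratic forms $sx^2+xy+ty^2$ with $s,t\in\FF_{64}$. There are two orbits, distinguished by the Arf invariant. Their cardinalities are $32\cdot65$ and $32\cdot63$, and the stabilizers are dihedral. Lemma \ref{aff} gives a twisted group algebra in which the odd parts of the degrees are $65$ and $63$.
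\end{remar}

\section{The non-orientable case}\label{se5}

Let $M'_h$ be the connected sum of $h\geq1$ real projective planes, so that $\chi(M'_h)=2-h$. For $\alpha\in H^2(G;\{\pm1\})$, the invariant $Z_\alpha(M'_h)$ is defined as in Section \ref{se1}, using the fundamental class modulo $2$. Represent $\alpha$ by a cocycle $c$ with values $\pm1$. Each irreducible complex $c$-representation $\rho$ belongs to a simple summand of $\RR^c[G]$. Its Frobenius-Schur indicator $\varepsilon_\rho$ is $1$, $0$, or $-1$ according as this summand is a matrix algebra over $\RR$, over $\CC$, or over the quaternions $\mathbb H$. By \cite[Theorem 4.1]{tu},
\begin{equation}\label{non}
Z_\alpha(M'_h)=(\#G)^{h-2}\sum_{\rho,\ \varepsilon_\rho\neq0}(\varepsilon_\rho\dim\rho)^{2-h}\,.
\end{equation}
The analogue of Corollary \ref{cor1} involves moments on the whole real line.

\begin{theor}\label{th5}
A bihomogeneous polynomial $f(x_1,\dots,x_n)$ satisfies
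$$f\bigl(Z_\alpha(M'_1),\dots,Z_\alpha(M'_n)\bigr)\geq0$$
for all finite groups $G$ and all $\alpha\in H^2(G;\{\pm1\})$ if and only if $f\geq0$ on all vectors of the form $x_h=\sum_ja_j\lambda_j^{h-2}$, where the sum is finite, $a_j>0$, and the $\lambda_j$ are non-zero real numbers.
\end{theor}

\begin{proof}
The sufficiency follows from \eqref{non}. To prove the necessity, fix the signs of the $\lambda_j$ and call an index $j$ positive or negative accordingly. Choose odd positive integers $e_j$, positive numbers $\nu_j\in\ZZ[1/2]$ with sum $1$, and a power $q$ of $2$ congruent to $1$ modulo all the $e_j$. Set
$$\Gamma_0=\prod_j\ZZ/e_j\ZZ\,,\qquad\Lambda=\FF_2^2\,,\qquad\Gamma=\Gamma_0\times\Lambda\,.$$
Let $c$ be the inflation of a $\{\pm1\}$-valued cocycle on $\Lambda$ with $\RR^c[\Lambda]\cong\mathbb H$. Let $\psi_j$ be the projection of $\Gamma$ to $\ZZ/e_j\ZZ$ followed by an embedding into $\FF_q^*$. Take the family constructed in the proof of Lemma \ref{sel}, with base $T=\bigcup_j\Sigma_j$. For each positive $j$, add to it the family of Lemma \ref{sw} associated with $\Sigma_j$ and $Y=\Lambda$. Here $\Lambda$ acts on $Y$ by translations and $\Gamma_0$ acts trivially. Apply Theorem \ref{fam} over $\RR$ to the sum.

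There is an integer $w$ such that the weight at $t\in\Sigma_j$ is $w$ for negative $j$ and $w/4$ for positive $j$. We count the orbits of $\Gamma$ on $\Omega_t$.

If $j$ is negative, then $\Omega_t=\FF_q\times\widehat{\FF_q}$. There are one orbit of cardinality $1$ and $(q^2-1)/e_j$ further orbits of cardinality $e_j$. Each stabilizer is the product of $\Lambda$ and an abelian group of odd order. The trivial character is the only real character of the latter group. So each orbit gives exactly one representation with non-zero indicator. Its indicator is $-1$, and its dimension is $2w$ or $2we_j$, respectively.

If $j$ is positive, then $\Omega_t=\FF_q\times\widehat{\FF_q}\times\Lambda\times\widehat\Lambda$. There are four orbits of cardinality $4$ and $4(q^2-1)/e_j$ further orbits of cardinality $4e_j$. The stabilizers are abelian of odd order. Again each orbit gives exactly one representation with non-zero indicator. Its indicator is $1$, and its dimension is $w$ or $we_j$, respectively.

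Set $(\kappa_j,\sigma_j)=(1,-2)$ for negative $j$ and $(\kappa_j,\sigma_j)=(4,1)$ for positive $j$. Formula \eqref{non} gives
$$Z_{[\tilde c]}(M'_h)=\#T\,(q^2-1)\Bigl(\frac{\#G}{w}\Bigr)^{h-2}\sum_j\nu_j\kappa_j\Bigl(\frac{(\sigma_je_j)^{2-h}}{e_j}+\frac{\sigma_j^{2-h}}{q^2-1}\Bigr).$$
Since $f$ is bihomogeneous, the factors in front of the sum do not affect its sign. Letting $q\to\infty$, we obtain that $f\geq0$ on the vector $x_h=\sum_ja_j\lambda_j^{h-2}$ with
$$a_j=\nu_j\kappa_j/e_j\,,\qquad\lambda_j=(\sigma_je_j)^{-1}\,.$$
Up to a common positive factor, these numbers $\lambda_j$ approximate any real numbers with the given signs. Once the $e_j$ are fixed, the $\nu_j$ can be chosen so that the $a_j$ approximate any positive numbers, again up to a common factor. The theorem follows by continuity.
\end{proof}

\begin{remar}
In particular, $Z_\alpha(M'_h)$ can be negative for every odd $h$. The simplest example is $G=\Lambda$ with the quaternion cocycle, for which \eqref{non} gives $Z_\alpha(M'_h)=(-2)^{h-2}$. The non-negativity asserted in Corollary 4.2 of the arXiv version of \cite{tu} should therefore be restricted to surfaces of even Euler characteristic. The integrality asserted there is not affected.
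\end{remar}

\begin{thebibliography}{FHK}

\bibitem[BI]{bi} N.\ Boston, I.\ M.\ Isaacs, \emph{Class numbers of $p$-groups of a given order\/}, J. Algebra 279 (2004), 810--819.

\bibitem[Br]{br} R.\ Brauer, \emph{Representations of finite groups\/}, Lectures on Modern Mathematics, Vol.\ I, Wiley, New York, 1963, 133--175.

\bibitem[Cr]{cr} D.\ Craven, \emph{Symmetric group character degrees and hook numbers\/}, Proc. London Math. Soc. 96 (2008), 26--50.

\bibitem[DW]{dw} R.\ Dijkgraaf, E.\ Witten, \emph{Topological gauge theories and group cohomology\/}, Comm. Math. Phys. 129 (1990), 393--429.

\bibitem[DJ]{dj} B.\ Durhuus, T.\ J\'onsson, \emph{Classification and construction of unitary topological field theories in two dimensions\/}, J. Math. Phys. 35 (1994), 5306--5313.

\bibitem[EG]{eg} P.\ Etingof, S.\ Gelaki, \emph{A method of construction of finite-dimensional triangular semisimple Hopf algebras\/}, Math. Res. Lett. 5 (1998), 551--561.

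\bibitem[FHK]{fhk} M.\ Fukuma, S.\ Hosono, H.\ Kawai, \emph{Lattice topological field theory in two dimensions\/}, Comm. Math. Phys. 161 (1994), 157--175.

\bibitem[Hi]{hi} R.\ J.\ Higgs, \emph{Groups with two projective characters\/}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 5--14.

\bibitem[Is]{is} I.\ M.\ Isaacs, \emph{Sets of $p$-powers as irreducible character degrees\/}, Proc. Amer. Math. Soc. 96 (1986), 551--552.

\bibitem[Ka]{ka} G.\ Karpilovsky, Projective representations of finite groups. Marcel Dekker, New York, 1985.

\bibitem[Mo]{mo} A.\ Moret\'o, \emph{Complex group algebras of finite groups: Brauer's Problem 1\/}, Adv. Math. 208 (2007), 236--248.

\bibitem[OV]{ov} E.\ A.\ O'Brien, C.\ Voll, \emph{Enumerating classes and characters of $p$-groups\/}, Trans. Amer. Math. Soc. 367 (2015), 7775--7796.

\bibitem[Pa]{pa} P.\ P.\ P\'alfy, \emph{On the character degree graph of solvable groups, I: three primes\/}, Period. Math. Hungar. 36 (1998), 61--65.

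\bibitem[ST]{st} C.\ A.\ Schroeder, H.\ P.\ Tong-Viet, \emph{On the invariants of finite groups arising in a topological quantum field theory\/}, arXiv:2510.14971.

\bibitem[Tu]{tu} V.\ Turaev, \emph{Dijkgraaf-Witten invariants of surfaces and projective representations of groups\/}, J. Geom. Phys. 57 (2007), 2419--2430; arXiv:0706.0160.

\bibitem[Va]{va} L.\ G.\ Valiant, \emph{Completeness classes in algebra\/}, Proc. 11th ACM Symposium on Theory of Computing, 1979, 249--261.

\end{thebibliography}
\end{document}
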